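\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hcentering,vcentering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\ba}{{\bf a}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\nxt}{next}

\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal control of perturbed linear systems\\ requires exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every deterministic algorithm needs $2^{cd}$ steps, in the worst case, to compute $d$ binary digits of the optimal value function of a $d$-dimensional linear system with quadratic cost, scalar control and bounded additive perturbations. No unproved hypothesis is used. With a scalar perturbation the problem is still EXPTIME-complete, and it is PSPACE-complete for polynomial accuracy. The same lower bounds hold for approximately optimal feedback. The proof rests on a prediction game in which the controller forces the perturbation to act like a fair coin.
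\end{abstract}

\section{Introduction}

Dynamic programming yields feedback laws which are globally optimal against worst case perturbations, but the general numerical methods for it cover the state space by a grid. The set oriented method of Gr\"une and Junge \cite{GJ}, which extends \cite{JO} to perturbed systems, is typical. It divides the state space into boxes, turns the game between control and perturbation into a weighted hypergraph, and solves this by a min-max version of Dijkstra's algorithm. The resulting lower bounds converge to the optimal value function. Convergent upper bounds, with controllers realizing them, were later obtained by Reissig and Rungger \cite{RR}. The graph algorithm is fast but, as pointed out in \cite[Section~6.1]{GJ}, the number of boxes is exponential in the dimension $d$.

Much effort has since gone into avoiding this growth by means of linearity, convexity or compositional structure, see, e.g., \cite{DO,RZ,GKKS}. One would therefore like to know whether the exponential effort is due to the methods or to the problem. The natural test case is a linear system with quadratic cost and an additive perturbation which is bounded at each time. This problem goes back to \cite{Wit,BR}, underlies min-max model predictive control \cite{SM}, and continues to be studied \cite{SG,MR}. Its value function is convex. If the perturbation is instead taken to be white noise, or is penalized by its energy, then the problem reduces to a Riccati equation and the dimension is no obstacle.

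In this paper we show that already this test case requires exponential time. Let $\eps$ be the required accuracy, and let the discount factor be at most $1-\eps$. A grid method solves the problem in time $(d/\eps)^{O(d)}$. Our main result, Theorem~\ref{thm:main}, states that for $\eps=2^{-d}$ \emph{every} deterministic algorithm needs $2^{cd}$ steps, for a constant $c>0$. This bound is unconditional; in particular, it does not rely on $\mathrm{P}\ne\mathrm{NP}$. If both the control and the perturbation are scalar, the problem is still EXPTIME-complete, and it can be solved in time polynomial in $d$ and $1/\eps$ if and only if $\mathrm{P}=\mathrm{PSPACE}$. Under the exponential time hypothesis, the exponent of the grid method is optimal up to a factor $O(\log d)$. No state or control constraint is active in our examples. The lower bounds carry over to the undiscounted stabilization problem of \cite{GJ} and to the evaluation of any approximately optimal feedback law.

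Earlier lower bounds are of a different kind. Those of Chow and Tsitsiklis \cite{CT} count evaluations of unknown transition densities and costs, so they do not apply to a system whose matrices are given. Exponential time is known to be necessary for games on Boolean formulas \cite{SC}, for succinctly described Markov decision processes \cite{LGM} and for exact value iteration \cite{BKNPS}, where the states and actions are discrete. For linear systems there are many NP-hardness results \cite{BT}. Recently, verifying the control invariance of a polytope was shown to be coNP-complete \cite{VH}, and the stability of a given constrained predictive controller was shown to be undecidable \cite{Lo}. Both results rest on the constraints. For the problem considered here, the only lower bound we know of is the NP-hardness inherited from maximizing a convex quadratic function over a cube.

The obstacle to a stronger bound is convexity. The perturbation prefers the vertices of its range and thus makes discrete choices, but the controller can always interpolate between two moves. Hence one cannot simply embed a two player Boolean game. We use the controller in a different way: it has to \emph{predict} the next perturbation. This turns the maximum over the perturbation into an approximate average. The perturbing player then plays a game against nature \cite{Pa}, and by the theorems of Shamir \cite{Sh} and of Fortnow and Lund \cite{FL} on interactive proofs, such games decide very hard problems with a constant gap. That a quadratic loss makes an adversary randomize is familiar from online learning \cite{AABR}. We also borrow quadratic penalties for Boolean gates \cite{BH}, diagonal convexification \cite{HR}, storage functions \cite{Wil}, and sets with distinct differences, which were used in \cite{CGV} to embed arbitrary graphs into circulant ones.

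Section~\ref{sec:problem} states the computational problem. In Section~\ref{sec:prediction} we introduce prediction games and compare them with games against nature. Section~\ref{sec:encoding} encodes their rules by a quadratic polynomial, and Section~\ref{sec:realization} realizes them by linear systems. The main result is proved in Section~\ref{sec:complexity} and extended to feedback laws in Section~\ref{sec:feedback}. The appendix contains the interactive proof that we need.

\section{Problem formulation}\label{sec:problem}

Our object is the perturbed linear system
\begin{equation}\label{eq:sys}
x_{k+1}=Ax_k+bu_k+Ew_k,\quad k=0,1,\ldots,
\end{equation}
with state $x_k\in X=[-1,1]^d$, scalar control $u_k\in U=[-1,1]$ and perturbation $w_k\in W=[-1,1]^\ell$, $\ell\le d$, together with the cost
\[
J(x_0,\bu,\bw)=\sum_{k=0}^\infty \gamma^k x_k^TQx_k .
\]
We assume that $0<\gamma<1$, that $0\prec Q\preceq I$, and that the absolute row sums of the matrix $(A\ b\ E)$ are at most $1$. Then no trajectory can leave $X$. Rational data $(A,b,E,Q,\gamma)$ with these properties will be called a \emph{system}.

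As in \cite{GJ}, the controller moves first in each step. If $\cB$ denotes the set of nonanticipating strategies $\beta:U^\N\to W^\N$, the \emph{upper value function} is
\[
V(x)=\sup_{\beta\in\cB}\inf_{\bu\in U^\N}J(x,\bu,\beta(\bu)).
\]
It is the unique bounded solution of the \emph{optimality principle}
\begin{equation}\label{eq:op}
V(x)=x^TQx+\gamma\min_{u\in U}\max_{w\in W}V(Ax+bu+Ew),
\end{equation}
whose right hand side is a contraction in the supremum norm. In particular, $V$ is the uniform limit of the iterates $V_N$ which start from $V_0=0$. The iteration preserves continuity and convexity. Hence $V$ is convex, and it is also the unique bounded solution of \eqref{eq:op} with $W$ replaced by the set of vertices $\{\pm1\}^\ell$.

\begin{definition}
An \emph{instance} consists of a system, a rational point $x\in X$ and a rational number $\eps\in(0,1/2]$ with $\gamma\le1-\eps$. To \emph{solve} it means to compute a rational number within distance $\eps$ of $V(x)$.
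\end{definition}

Thus $\eps$ bounds both the error and the effective horizon. Algorithms are deterministic multitape Turing machines, and all matrix entries are listed explicitly in binary. We refer to \cite{AB} for the complexity classes. We call the problem \emph{complete} for a class if it can be solved within the resource bound of that class, and if every language in the class can be decided in polynomial time with one call to an arbitrary solver.

\section{Prediction games}\label{sec:prediction}

A \emph{game machine} is a one tape Turing machine with ordinary, random, choice, accepting and rejecting states. In an ordinary state it makes a deterministic step. A random or choice state $q$ has two successor states $q_+$ and $q_-$, and the machine passes to one of them without changing the tape or the head position. We write $s_\pm$ for the successors of a configuration $s$, with $s_+=s_-$ if $s$ is ordinary and $s_\pm=s$ if $s$ is accepting or rejecting.

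Let $\cC(S,T)$ be the set of configurations on the cells $1,\ldots,S$ from which every computation halts within $T$ steps and keeps the head on the cells $2,\ldots,S-1$. On this set we define $\val(s)$ to be $1$ if $s$ is accepting, $0$ if $s$ is rejecting, the maximum of $\val(s_\pm)$ if $s$ is in a choice state, and the mean of $\val(s_\pm)$ otherwise. This is the probability of acceptance under optimal choices. In an initial configuration, the input begins on cell $2$ and the head is on that cell.

\begin{proposition}[\cite{Sh,FL}]\label{prop:ip}
Let $L$ be a language in $\mathrm{PSPACE}$ or in $\mathrm{DTIME}(2^{O(n)})$. Then there is a game machine whose initial configuration $s$ for any input of length $n$ lies in $\cC(S,T)$ and satisfies
\[
\val(s)=1\ \text{ if the input is in }L,\qquad \val(s)\le 1/2\ \text{ otherwise}.
\]
In the first case $S$ and $T$ are polynomial in $n$. In the second case $S=O(n^2)$ and $T=2^{O(n)}$.
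\end{proposition}

The first case is Shamir's public coin protocol for PSPACE. The second is due to Fortnow and Lund. Since the precise bounds matter here, we prove it in the appendix.

Suppose now that a controller predicts a bit $c\in\{\pm1\}$ by a number $u\in U$. Its opponent then selects $c$, and the controller pays $(u-c)^2-1$, plus $v$ if $c=1$ and plus $v'$ if $c=-1$. The value of this round is
\[
\varphi(v,v')=\min_{u\in U}\max\{(u-1)^2+v,\ (u+1)^2+v'\}-1 .
\]
The function $\varphi$ is monotone and commutes with the addition of constants. If $|v-v'|\le4$, the minimum is attained at $u=(v-v')/4$, and
\begin{equation}\label{eq:phi1}
\varphi(v,v')=\frac{v+v'}2+\frac{(v-v')^2}{16}.
\end{equation}
Otherwise $\varphi(v,v')=\max\{v,v'\}-1$. With $[t]_+=\max\{t,0\}$, these two formulas give
\begin{equation}\label{eq:phi2}
\varphi(v-3,v'+1)=v'+\frac{[v-v']_+^2}{16}\qquad\text{for }v,v'\in[0,1].
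\end{equation}
For $v,v'\in[0,1]$, both \eqref{eq:phi1} and \eqref{eq:phi2} lie between $0$ and $\max\{v,v'\}$.

By \eqref{eq:phi1}, a round with small stakes is almost a fair coin toss. We also need free choices, although with a scalar perturbation every bit will be subject to prediction. They come from \eqref{eq:phi2}: repeating this operation moves $v'$ towards $\max\{v,v'\}$.

Accordingly, we replace each choice state $q$ by two \emph{waiting states} $q$ and $q'$. From $q$, the bit $1$ leads to $q_+$ and the bit $-1$ leads to $q'$. From $q'$, the bit $1$ leads to $q_-$ and the bit $-1$ leads to $q$. In all other configurations $s$, the bit $\pm1$ leads to $s_\pm$. We denote the successor of $s$ under the bit $c$ by $s[c]$, and we let $\cC'$ be $\cC(S,T)$ together with the primed copies of its choice configurations. Fix
\begin{equation}\label{eq:eta}
\eta=\frac1{100\,T},\qquad 1-\eta^3\le\Gamma<1,
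\end{equation}
and define the rewards
\[
r(s,c)=\begin{cases}
-3&\text{if $s$ is waiting and $c=1$,}\\
1&\text{if $s$ is waiting and $c=-1$,}\\
(1-\Gamma)\eta&\text{if $s$ is accepting,}\\
0&\text{otherwise.}
\end{cases}
\]
Each step is discounted by $\Gamma$, partly before and partly after the bit is chosen. To express this, let $\alpha_s,\kappa_s\in[\Gamma,1]$ be numbers with $\alpha_s\kappa_s=\Gamma$ which depend only on the head position of $s$. The value of the \emph{prediction game} is the solution $Y:\cC'\to\R$ of
\begin{equation}\label{eq:Y}
Y(s)=\alpha_s\,\varphi\big(r(s,1)+\kappa_sY(s[1]),\ r(s,-1)+\kappa_sY(s[-1])\big).
\end{equation}
It exists and is unique because the right hand side is a contraction with factor $\Gamma$.

\begin{proposition}\label{prop:pred}
For all $s\in\cC(S,T)$ we have $0\le Y(s)\le\eta$ and
\[
|Y(s)-\eta\val(s)|\le\eta/10 .
\]
If $s$ is rejecting, then $Y(s)=0$.
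\end{proposition}

\begin{proof}
By \eqref{eq:phi1} and \eqref{eq:phi2}, the right hand side of \eqref{eq:Y} preserves the set of functions with values in $[0,\eta]$. Hence $0\le Y\le\eta$. Since $\varphi(v,v)=v$, we get $Y(s)=0$ for rejecting $s$ and $Y(s)=\alpha_s\eta\ge\eta-\eta^4$ for accepting $s$.

For any other $s\in\cC(S,T)$ put $v_\pm=Y(s_\pm)$, where $s_\pm$ are the successors in the original machine, and put $\theta=\alpha_s\kappa_s^2/16\in[1/18,1/16]$. If $s$ is ordinary or random, then
\[
Y(s)=\Gamma\,\frac{v_++v_-}2+\theta(v_+-v_-)^2,
\]
which differs from $(v_++v_-)/2$ by at most $\eta^2$.

If $s$ is a choice configuration, let $y$ and $y'$ be the values of $Y$ at $s$ and at its primed copy, and let $v=\max\{v_+,v_-\}$. By \eqref{eq:phi2},
\begin{equation}\label{eq:loop}
y=\Gamma y'+\theta[v_+-y']_+^2,\qquad y'=\Gamma y+\theta[v_--y]_+^2 .
\end{equation}
Both right hand sides are at most $\Gamma\max\{y,y',v\}$, so $y,y'\le v$. Adding the two equations gives
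\[
[v_+-y']_+^2+[v_--y]_+^2=\frac{(1-\Gamma)(y+y')}{\theta}\le36\eta^4 .
\]
Thus $y\ge v_--6\eta^2$ and $y\ge\Gamma y'\ge v_+-6\eta^2-\eta^4$. Consequently $|Y(s)-v|\le7\eta^2$.

Induction on the maximal number of remaining steps now yields $|Y(s)-\eta\val(s)|\le 7\eta^2T+\eta^4\le\eta/10$.
\end{proof}

\section{Quadratic encoding of the game}\label{sec:encoding}

A linear system cannot carry out the steps of a machine, but it can remember past perturbations. We therefore let the perturbing player write down the computation, and we charge a quadratic penalty for each mistake.

\paragraph{The computation as a sequence of words.}
Let $S=pm$ with integers $p,m\ge2$. The \emph{content} of a cell is its tape symbol, together with the state if the head is on this cell. We code contents by a fixed number of bits, so that a configuration consists of $m$ \emph{words} of $p$ cells, or $\nu=O(p)$ bits, each. Here and below, the implied constants depend only on the machine.

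The content of a cell in $s[c]$ is determined by $c$ and by the contents of this cell and its two neighbors in $s$. A neighbor matters only if it carries the head, and $c$ matters only if the cell itself carries the head. Let $F(c,a',a,a'')$ be the word obtained by applying this local rule to the cells of the word $a$, with the word $a'$ on its left and $a''$ on its right.

Given $s\in\cC'$, let $a_{-m},\ldots,a_{-1}$ be its words and let $a_{-m-1}$ be a word of blank cells. For bits $c_0,c_1,\ldots$ we put
\begin{equation}\label{eq:words}
a_t=F(c_t,a_{t-m-1},a_{t-m},a_{t-m+1}),\quad t=0,1,\ldots.
\end{equation}
The cells $1$ and $S$ never carry the head, so it is harmless that consecutive configurations are adjacent in this sequence. Hence, if the head of $s$ is in its $j$th word, then $a_0,\ldots,a_{m-1}$ are the words of $s[c_{j-1}]$. The following groups of $m$ words continue the computation in the same way.

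\paragraph{The penalty.}
We fix a circuit of $O(p)$ NAND gates which computes $F$ and three further bits $f_1,f_2,f_3$. These indicate that the middle word carries the head in an accepting state, in a waiting state with $c=1$, or in a waiting state with $c=-1$, respectively. By inserting double negations we make the output wires distinct from each other and from the input wires. Let $\ell=O(p)$ be the number of wires, i.e., of inputs and gates.

A \emph{move} at time $t$ is an arbitrary assignment $\xi_t\in\{0,1\}^\ell$ to the wires. Its first component is $(1+c_t)/2$. We denote its three input words by $a_t^{(-1)},a_t^{(0)},a_t^{(1)}$ and its output word by $a_t$. The move is \emph{legal} if all gates are evaluated correctly and $a_t^{(j)}=a_{t-m+j}$ for $j=-1,0,1$. Whatever the earlier words are, there is exactly one legal move for each value of $c_t$, and it satisfies \eqref{eq:words}.

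For a gate with inputs $e,e'$ and output $e''$, the polynomial
\[
ee'+(3-2e-2e')(1-e'')
\]
vanishes on $\{0,1\}^3$ if $e''=1-ee'$, and is at least $1$ otherwise. For a word $a$ with bits $a^1,\ldots,a^\nu$ let
\[
\langle a\rangle=\sum_{i=1}^\nu2^{-i}(2a^i-1)\in[-1,1].
\]
For distinct words these numbers differ by at least $2^{1-\nu}$. Let $\pi_t$ be the sum of all gate polynomials at $\xi_t$ and of
\[
4^\nu\sum_{j=-1}^1\big(\langle a_t^{(j)}\rangle-\langle a_{t-m+j}\rangle\big)^2 .
\]
Then $\pi_t=0$ if $\xi_t$ is legal and $\pi_t\ge1$ otherwise. With a constant $K>0$ to be chosen later, we define
\begin{equation}\label{eq:h}
r_t=(1-\Gamma)\eta f_1-3f_2+f_3,\qquad h_t=r_t-1-K\pi_t ,
\end{equation}
where the $f_i$ are read off from $\xi_t$. The polynomial $h_t$ has degree two, and its coefficients do not depend on $t$. Moreover,
\begin{equation}\label{eq:hbounds}
-4\le h_t\le1\ \text{ for legal moves},\qquad h_t\le1-K\ \text{ for illegal moves}.
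\end{equation}

\paragraph{The game with legal moves.}
Let $\delta=\Gamma^{1/m}$. We write $\ba$ for the tuple of the last $m+1$ words before a move and $\ba^+$ for this tuple after the move. The initial tuple associated with $s$ is $\ba_s$. Let $Z_0$ be the unique solution of
\begin{equation}\label{eq:Z0}
Z_0(\ba)=\min_{u\in U}\ \max_{\xi_t\text{ legal}}\big\{(u-c_t)^2+r_t-1+\delta Z_0(\ba^+)\big\}.
\end{equation}

\begin{proposition}\label{prop:legal}
For all $s\in\cC'$ we have $Z_0(\ba_s)=Y(s)$, where $\alpha_s=\delta^{j-1}$ and $\kappa_s=\delta^{m-j+1}$ if the head of $s$ is in its $j$th word.
\end{proposition}

\begin{proof}
Replacing the blank word $a_{-m-1}$ by the last word of any configuration in $\cC'$ affects neither the later words nor the rewards, and hence does not affect $Z_0$. Consider the times $t=0,\ldots,m-1$. For $t\ne j-1$, both legal moves produce the same word and $r_t=0$, so \eqref{eq:Z0} reads $Z_0(\ba)=\delta Z_0(\ba^+)$. For $t=j-1$ we have $r_t=r(s,c_t)$. Combining these $m$ equations shows that $s\mapsto Z_0(\ba_s)$ solves \eqref{eq:Y}.
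\end{proof}

\section{Realization by linear systems}\label{sec:realization}

The polynomial \eqref{eq:h} is far from convex. We first show that this can be repaired without changing the game. We then give two realizations of \eqref{eq:Z0}, one of small dimension and one with a scalar perturbation.

\subsection{Convexification of the Cost}

Consider a linear memory $z^+=A_0z+E_0w$ on $[-1,1]^{d-1}$. We assume that the absolute row sums of $(A_0\ E_0)$ are at most $1$ and that
\begin{equation}\label{eq:memory}
\|A_0\|_2\le1,\qquad E_0^TA_0=0,\qquad E_0^TE_0=I .
\end{equation}
Let $H$ be any symmetric matrix, and let $w^1$ denote the first component of $w$. We define $Z$ as the unique bounded solution of $Z(z)=\min_{u\in U}\psi_z(u)$, where
\begin{equation}\label{eq:Z}
\psi_z(u)=\max_{w\in\{\pm1\}^\ell}\big\{(u-w^1)^2+(z^+)^THz^++\gamma Z(z^+)\big\}.
\end{equation}
Put $M=1+\sum_{i,j}|H_{ij}|$ and $\Lambda=2M/(1-\gamma)$. On the state $x=(y,z)$ we consider the dynamics
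\begin{equation}\label{eq:plant}
y^+=(u-w^1)/2,\qquad z^+=A_0z+E_0w,
\end{equation}
and the cost given by
\[
2\Lambda\,x^TQx=4y^2+z^THz+\Lambda\big(|z|^2-\gamma|A_0z|^2\big),
\]
where $|\cdot|$ is the Euclidean norm.

\begin{proposition}\label{prop:convex}
We have $0\prec Q\preceq I$, and the upper value function satisfies
\begin{equation}\label{eq:VZ}
2\Lambda V(y,z)=4y^2+z^THz+\Lambda|z|^2+\frac{\Lambda\gamma\ell}{1-\gamma}+\gamma Z(z).
\end{equation}
Furthermore, for all $u\in U$,
\begin{equation}\label{eq:gap}
x^TQx+\gamma\max_{w\in W}V(x^+)-V(x)=\frac{\gamma}{2\Lambda}\big(\psi_z(u)-Z(z)\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $\|H\|_2\le M$ and $\|A_0\|_2\le1$, we have
\[
4y^2+M|z|^2\le2\Lambda\,x^TQx\le4y^2+(M+\Lambda)|z|^2\le2\Lambda|x|^2 .
\]
Let $\widetilde V$ be the right hand side of \eqref{eq:VZ}. For a vertex $w$, \eqref{eq:memory} gives $|z^+|^2=|A_0z|^2+\ell$. Therefore
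\[
\max_{w\in\{\pm1\}^\ell}\widetilde V(x^+)=\psi_z(u)+\Lambda|A_0z|^2+\frac{\Lambda\ell}{1-\gamma},
\]
and hence
\[
2\Lambda\,x^TQx+\gamma\max_{w\in\{\pm1\}^\ell}\widetilde V(x^+)=\widetilde V(x)+\gamma\big(\psi_z(u)-Z(z)\big).
\]
Minimizing over $u$ shows that $\widetilde V/(2\Lambda)$ solves the vertex form of \eqref{eq:op}, so it equals $V$. The last display then gives \eqref{eq:gap}, because $V$ is convex.
\end{proof}

\begin{remark}\label{rem:clip}
In \eqref{eq:plant} the control influences only the next value of $y$, and projecting $u\in\R$ onto $[-1,1]$ does not increase $|u-w^1|$. Thus $V$ is unchanged if $U$ is replaced by $\R$, or by any time dependent set containing $U$.
\end{remark}

We will remove unwanted moves from \eqref{eq:Z} by the following criterion. Let the \emph{gain} of a vertex $w$ at $z$ be the maximum of $\sum_{k\ge0}\gamma^kz_{k+1}^THz_{k+1}$ over all sequences of vertices with $w_0=w$, where $z_0=z$. Since $0\le(u-w^1)^2\le4$ in each step, the expression in braces in \eqref{eq:Z} exceeds the gain of $w$ by an amount between $0$ and $4/(1-\gamma)$. Consequently:
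\begin{itemize}
\item[$(*)$] If the gain of $w$ at $z$ is smaller than that of another vertex by more than $4/(1-\gamma)$, then $w$ does not attain the maximum in \eqref{eq:Z} for any $u\in U$.
\end{itemize}

In both realizations a move $\xi_t$ will take $P$ time steps, with $P=1$ in the first and $P$ a constant in the second. We choose
\begin{equation}\label{eq:param}
\lambda=1-\frac{\eta^3}{2mP},\quad\gamma=\lambda^2,\quad\delta=\gamma^P,\quad\Gamma=\delta^m,\quad K=\frac{15}{1-\gamma}.
\end{equation}
Then \eqref{eq:eta} holds by Bernoulli's inequality.

\subsection{Vector Valued Perturbations}\label{ssec:vector}

Let $P=1$, and identify moves with vertices by $w_t=2\xi_t-(1,\ldots,1)$. Then $w_t^1=c_t$. We store each past word in a single coordinate, so that the memory after the move at time $t$ is
\[
z_{t+1}=\big(1,\ w_t,\ \langle a_{t-1}\rangle,\ \langle a_{t-2}\rangle,\ \ldots,\ \langle a_{t-m-1}\rangle\big).
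\]
Since $\langle a_{t-1}\rangle$ is a linear function of $w_{t-1}$, we have $z_{t+1}=A_0z_t+E_0w_t$. Here $E_0$ is the inclusion of the second block, and the rows of $A_0$ in this block vanish. The other rows of $A_0$ have disjoint supports and absolute sums at most $1$. Hence \eqref{eq:memory} holds.

Using the constant coordinate, we can write $h_t=z_{t+1}^THz_{t+1}$, with $M\le2^{O(p)}K$. For $s\in\cC'$ let $z_s$ be the initial memory which holds the words $\ba_s$, with the remaining wires of $\xi_{-1}$ and the last coordinate set to zero.

By \eqref{eq:hbounds}, at every state reachable from $z_s$ by vertices, a legal move has gain at least $-4/(1-\gamma)$ and an illegal move has gain at most $1/(1-\gamma)-K$. By $(*)$ the illegal moves can be removed. Then \eqref{eq:Z} becomes \eqref{eq:Z0} on these states, and uniqueness of the solution together with Proposition~\ref{prop:legal} yields
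\begin{equation}\label{eq:ZY}
Z(z_s)=Y(s).
\end{equation}
The dimension of the resulting system is $d=\ell+m+3=O(p+m)$.

\subsection{A Scalar Perturbation}\label{ssec:scalar}

Now let $p=2$. The number of wires is then a constant, which we denote by $\ell_0$ since the perturbation will have dimension $\ell=1$. We transmit the wires one after another. The difficulty is that the cost is time invariant: a product of two past perturbations which occurs in the cost at one time occurs, shifted, at all times. We choose the transmission times so that the shifted products vanish.

\paragraph{Transmission times.}
Put $P=2^{\ell_0}$ and $\tau_i=2^{i-1}-1$ for $i=1,\ldots,\ell_0$. The differences $\tau_i-\tau_j$, $i\ne j$, are distinct nonzero integers of absolute value less than $P/2$. Hence they are distinct and nonzero modulo $P$. We write $\omega_k=(1+w_k)/2\in\{0,1\}$ and define the move $\xi_t$ by
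\[
\xi_{t,i}=\omega_{tP+\tau_i}.
\]
In particular $c_t=w_{tP}$. A time $k$ which is not congruent modulo $P$ to any $\tau_i$ is called \emph{idle}, and so is its bit $\omega_k$.

Using $\xi^2=\xi$, we write $h_t=h'+h''$, where $h'$ is affine and $h''$ is a linear combination of products of two different variables. The two factors of such a product always belong to different wires. Indeed, either they belong to the same move, or one belongs to an input wire and the other to an output wire. For any time $k$, let $h'(k)$ and $h''(k)$ arise from $h'$ and $h''$ by the substitution
\[
\xi_{t-j,i}\ \mapsto\ \omega_{k+1-(j+1)P+\tau_i}.
\]
Then $h'(k)+h''(k)=h_t$ for $k=tP+P-1$.

We claim that
\begin{equation}\label{eq:sidon}
h''(k)=0\quad\text{if all idle bits vanish and }k+1\not\equiv0 \pmod P .
\end{equation}
A product belonging to the wires $i\ne j$ involves times congruent to $k+1+\tau_i$ and $k+1+\tau_j$. If neither is idle, they are congruent to some $\tau_{i'}$ and $\tau_{j'}$. Then $\tau_{i'}-\tau_{j'}\equiv\tau_i-\tau_j$, which forces $i'=i$ and hence $k+1\equiv0$. This proves \eqref{eq:sidon}.

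\paragraph{The system.}
The memory $z_{k+1}$ consists of a clock, namely the unit vector in $\R^P$ with index $k\bmod P$, and of the last $(m+2)P$ perturbations $w_k,w_{k-1},\ldots$. Thus $A_0$ is the direct sum of a cyclic permutation and a delay line, $E_0$ is a unit vector, and \eqref{eq:memory} holds. The clock coordinates sum to $1$, so there is a symmetric matrix $H$ with
\begin{equation}\label{eq:Hscalar}
z_{k+1}^THz_{k+1}=\gamma^{1-P}\big({\bf1}_{\{k+1\equiv0\}}\,h'(k)+h''(k)\big)-K'\,{\bf1}_{\{k\text{ idle}\}}\,\omega_k .
\end{equation}
Note that $\gamma^{1-P}\le2$. Let $B=O(K)$ be twice the sum of the absolute values of the coefficients of $h'$ and $h''$. It bounds the absolute value of the first term in \eqref{eq:Hscalar}. We take $K'=(2B+5)/(1-\gamma)$, so that $M=O((1-\gamma)^{-2})$.

The initial memory $z_s$ has its clock at $-1\bmod P$. It holds the words $\ba_s$ on the output wires of $\xi_{-m-1},\ldots,\xi_{-1}$, and all its other bits $\omega_k$ are zero.

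\paragraph{Removal of illegal moves.}
Consider a state reachable from $z_s$ at which the next time is idle. The bit $\omega=0$ has gain at least $-B/(1-\gamma)$, and the bit $\omega=1$ has gain at most $B/(1-\gamma)-K'$. By $(*)$, idle bits equal to $1$ can be removed. The same comparison shows that a sequence which realizes a gain has no such bit after its first step. When all idle bits vanish, \eqref{eq:sidon} shows that \eqref{eq:Hscalar} equals $\gamma^{1-P}h_t$ at $k=tP+P-1$ and is zero at all other times.

Next suppose that all idle bits so far vanish and that the wires of the current move transmitted so far agree with a legal move. By \eqref{eq:hbounds}, a value of the next wire which preserves this property has gain at least $-8/(1-\gamma)$. Any other value incurs a penalty of at least $\gamma^{1-P}K$ at most $P-1$ steps later, so its gain is at most $2/(1-\gamma)-K=-13/(1-\gamma)$. By $(*)$ it can be removed.

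In the remaining game both values of $c_t=w_{tP}$ are available, and they determine the following $P-1$ bits. The controller predicts these bits at no cost. Combining the $P$ steps of one move, we find that $Z$ satisfies \eqref{eq:Z0} at the times $tP$, with $\delta=\gamma^P$. Hence \eqref{eq:ZY} holds again. The dimension is $d=(m+3)P+1=O(m)$.

\medskip

We summarize the two constructions.

\begin{theorem}\label{thm:sim}
For every game machine there is a constant $C$ with the following property. Given integers $p,m\ge2$ and $T\ge1$, one can compute a system and a rational number $\sigma$ with
\[
d\le C(p+m),\qquad(2^pmT)^{-C}\le\sigma\le1-\gamma\le\eta^3,
\]
and, given also $s\in\cC(pm,T)$, a point $x_s\in X$ and a rational number $\overline V(s)$, such that
\[
\big|V(x_s)-\overline V(s)-\sigma\val(s)\big|\le\sigma/10 .
\]
The computation takes time polynomial in $pm$ and $\log T$. For $p=2$ the system can be chosen with $\ell=1$ and $x_s\in\{-1,0,1\}^d$.
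\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:convex} to the memory of Section~\ref{ssec:vector} or \ref{ssec:scalar} and put
\[
x_s=(0,z_s),\quad\sigma=\frac{\gamma\eta}{2\Lambda},\quad
\overline V(s)=\frac1{2\Lambda}\Big(z_s^THz_s+\Lambda|z_s|^2+\frac{\Lambda\gamma\ell}{1-\gamma}\Big).
\]
By \eqref{eq:VZ} and \eqref{eq:ZY} we have $V(x_s)=\overline V(s)+\sigma Y(s)/\eta$, and the estimate follows from Proposition~\ref{prop:pred}. The bounds on $\sigma=\gamma\eta(1-\gamma)/(4M)$ follow from \eqref{eq:param} and the bounds on $M$. All data are given by explicit rational expressions whose length is polynomial in $pm$ and $\log T$.
\end{proof}

\section{Complexity Analysis}\label{sec:complexity}

We first record the upper bound with which the lower bounds are to be compared. It is obtained by a standard discretization.

\begin{proposition}\label{prop:upper}
Every instance can be solved in time $(d/\eps)^{O(d)}$ times a polynomial in its length. It can also be solved in space polynomial in its length and in $1/\eps$.
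\end{proposition}

\begin{proof}
On $X$ the running cost is bounded by $d$ and has Lipschitz constant $2d$ in the maximum norm. The right hand side of \eqref{eq:sys} is nonexpansive in this norm. Hence all $V_N$ have Lipschitz constant $2d/\eps$, and
\[
|V-V_N|\le\gamma^Nd/\eps\le\eps/2\qquad\text{for }N=\lceil\eps^{-1}\log_2(2d/\eps^2)\rceil .
\]
We replace $X$, $U$ and $W$ by uniform grids of width $\Delta=1/\lceil6d/\eps^3\rceil$ and round each successor state to the grid. This causes an error of at most $2d\Delta/\eps$ per iteration, hence of at most $2d\Delta/\eps^2$ in total. Rounding the initial point adds at most $d\Delta/\eps$. Together these errors do not exceed $\eps/2$.

The discretized problem is a min-max shortest path problem in a hypergraph of size $(d/\eps)^{O(d)}$. Its nodes are the pairs $(x,k)$ of a grid point and a time $k\le N$, and those with $k=N$ are the destinations. Each control gives a hyperedge of weight $\gamma^kx^TQx$ from $(x,k)$ to the set of its rounded successors. The algorithm of \cite{GJ}, or backward induction, solves this problem within the stated time. Depth first evaluation of the recursion stores polynomially many bits on each of the $N$ levels, which gives the space bound.
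\end{proof}

We can now prove the main result. Its last part uses the \emph{exponential time hypothesis}, in the form that the satisfiability of 3-CNF formulas with $n$ variables and $O(n)$ clauses cannot be decided in time $2^{o(n)}$, see \cite{IPZ}. The other parts use no hypothesis.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following statements hold.
\begin{enumerate}
\item[(i)] Every algorithm which solves all instances with $\eps=2^{-d}$ needs, for infinitely many $d$, at least $2^{cd}$ steps on an instance of dimension $d$ and of length polynomial in $d$.
\item[(ii)] Solving instances with a scalar perturbation is $\mathrm{EXPTIME}$-complete. Statement (i) holds for these instances with $2^{c\sqrt d}$ in place of $2^{cd}$.
\item[(iii)] Solving instances with a scalar perturbation and $\eps=1/d$ is $\mathrm{PSPACE}$-complete. An algorithm which solves all instances in time polynomial in their length and in $1/\eps$ exists if and only if $\mathrm P=\mathrm{PSPACE}$.
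\item[(iv)] Under the exponential time hypothesis, no algorithm solves all instances with $\eps=2^{-d}$ in time $(1/\eps)^{o(d/\log d)}$ times a polynomial in their length.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with two observations on Theorem~\ref{thm:sim}. First, the system and the point $x_s$ form an instance with any $\eps\le\sigma^2$. If $\val(s)=1$, then $V(x_s)\ge\overline V(s)+0.9\,\sigma$, and if $\val(s)\le1/2$, then $V(x_s)\le\overline V(s)+0.6\,\sigma$. Since $\sigma^2<\sigma/10$, any solution of the instance distinguishes these cases. Second, we can increase $d$ without changing $V(x_s)$ by adding coordinates which are identically zero and have weight $1$ in $Q$.

(i) Let $L\in\mathrm{DTIME}(2^{O(n)})$. We apply Theorem~\ref{thm:sim} to the machine from Proposition~\ref{prop:ip}, with $p=m=O(n)$ and $T=2^{O(n)}$. This gives dimension $O(n)$ and $\sigma\ge2^{-O(n)}$. We increase the dimension to $d=C'n$, with an integer $C'$ so large that $2^{-d}\le\sigma^2$. Then $L$ is decided by a polynomial time computation and the solution of one instance with $\eps=2^{-d}$.

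By the time hierarchy theorem \cite[Chapter~3]{AB} we can choose $L$ in $\mathrm{DTIME}(2^{2n})$ but not in $\mathrm{DTIME}(2^n)$. Let $c\le1/(2C')$. If an algorithm solved the above instances in fewer than $2^{cd}$ steps for all large $d$, then $L$ could be decided in time $O(2^{n/2})$, a contradiction.

(ii) We proceed in the same way with $p=2$, $m=O(n^2)$ and $\ell=1$. Now $d=C'n^2$, which gives the bound $2^{c\sqrt d}$ after decreasing $c$ if necessary. By padding the input, every language in EXPTIME reduces in polynomial time to one in $\mathrm{DTIME}(2^{O(n)})$. Hence the problem is EXPTIME-hard. It can be solved in exponential time by Proposition~\ref{prop:upper}, because $d$ and $\log_2(1/\eps)$ are bounded by the length of the instance.

(iii) For $L\in\mathrm{PSPACE}$ we take $p=2$, $\ell=1$, and $m$ and $T$ polynomial in $n$. Then the dimension and $1/\sigma$ are polynomial in $n$, and we can increase the dimension to a polynomial $d\ge\sigma^{-2}$. This proves hardness, and the space bound of Proposition~\ref{prop:upper} proves completeness. Hardness also gives the ``only if'' part. Conversely, if $1/\eps$ is supplied in unary, each bit of the approximation in Proposition~\ref{prop:upper} is computable in polynomial space, and thus in polynomial time if $\mathrm P=\mathrm{PSPACE}$.

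(iv) A formula with $n$ variables and $O(n)$ clauses has length $O(n\log n)$. A game machine without random states can choose and check an assignment in space $O(n\log n)$ and polynomial time. With $p=m=O(\sqrt{n\log n})$ we obtain an instance with $d=\Theta(\sqrt{n\log n})$ and $\eps=2^{-d}$ whose solution decides satisfiability. For this instance $(1/\eps)^{o(d/\log d)}=2^{o(n)}$.
\end{proof}

The problem in \cite{GJ} has no discounting. There the total cost of steering the state to a robustly invariant target set is minimized, and the running cost vanishes exactly on this set. Our examples can be put into that form.

\begin{corollary}
The lower bounds of Theorem~\ref{thm:main} also hold for the undiscounted upper value function of the systems
\[
\zeta_{k+1}=\lambda\,(A\zeta_k+bu_k+\rho_kEw_k),\qquad\rho_{k+1}=\lambda\rho_k
\]
on $[-1,1]^{d+1}$, with rational $\lambda\in(0,1)$, running cost $\zeta^TQ\zeta+\rho^2$ and target set $\{0\}$. These systems are exponentially stable for $u\equiv0$, uniformly in the perturbation.
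\end{corollary}

\begin{proof}
For $u=0$ the maximum norm of the state is multiplied by at most $\lambda$ in each step. We take the systems from the proof of Theorem~\ref{thm:main}, with $\lambda$ from \eqref{eq:param}, and start at $(x,1)$. Then $\rho_k=\lambda^k$, and $x_k=\lambda^{-k}\zeta_k$ solves \eqref{eq:sys} with the controls $\lambda^{-k}u_k\in\lambda^{-k}U$. The total cost is $\sum_k\gamma^kx_k^TQx_k+1/(1-\gamma)$. By Remark~\ref{rem:clip}, the upper value at $(x,1)$ is $V(x)+1/(1-\gamma)$.
\end{proof}

\begin{remark}
The examples do not depend on exact data. Suppose that $(A\ b\ E)$ is changed by at most $\Delta$ in the row sum norm, while its row sums remain bounded by $1$. Then $x_k$ changes by at most $k\Delta$ in the maximum norm, and $V$ changes by at most $2d\Delta/(1-\gamma)^2$. So the reductions tolerate all such changes with $\Delta\le\sigma^4/(2d)$. In particular, multiplying $(A\ b\ E)$ by a number slightly below $1$ makes $A$ a strict contraction. Similarly, the truncation in the proof of Proposition~\ref{prop:upper} shows that the hardness in (iii) holds for the finite horizon values $V_N$ with $N$ polynomial in $d$.
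\end{remark}

\begin{remark}
The unconditional bounds (i) and (ii) use values of $\eps$ and $1-\gamma$ which have few digits but are not polynomially large. By (iii), an unconditional superpolynomial bound for polynomial $1/\eps$ would separate $\mathrm P$ from $\mathrm{PSPACE}$. The theorem makes no statement about a fixed discount factor or a fixed relative error, and it does not exclude fast methods for systems with additional structure.
\end{remark}

\section{Feedback Laws}\label{sec:feedback}

One might hope that a good feedback law is easier to obtain than the value function. We show that the same lower bounds apply. Call a control $u\in U$ \emph{$\eps$-optimal at $x$} if
\[
x^TQx+\gamma\max_{w\in W}V(Ax+bu+Ew)\le V(x)+\eps .
\]
Any controller, with or without memory, whose worst case cost from $x$ is at most $V(x)+\eps$ must apply such a control in its first step. Recall that $\mathrm{P/poly}$ is the class of languages decided by Boolean circuits of polynomial size.

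\begin{theorem}\label{thm:feedback}
\begin{enumerate}
\item[(i)] The lower bounds of Theorem~\ref{thm:main} hold for the problem of computing an $\eps$-optimal control at the given point $x$.
\item[(ii)] There is a sequence of systems with a scalar perturbation, the $n$th of which is computable in time polynomial in $n$ and has dimension $d_n$ and $\gamma\le1-1/d_n$, with the following property. If Boolean circuits of size polynomial in $n$ map each $x\in\{-1,0,1\}^{d_n}$ to a $1/d_n$-optimal control, then $\mathrm{PSPACE}\subset\mathrm{P/poly}$. The same holds with $2^{-d_n}$ in place of $1/d_n$ and $\mathrm{EXPTIME}$ in place of $\mathrm{PSPACE}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each reduction in the proof of Theorem~\ref{thm:main} we give the machine a new random initial state and increase $T$ by one. For the new initial configuration $s$, the successor $s_+$ is the old initial configuration and $s_-$ is rejecting. The head is on cell $2$, which lies in the first word, so the very first bit $c_0$ selects the successor. After the removal of illegal moves, \eqref{eq:Z} and the proof of Proposition~\ref{prop:legal} give, in both realizations,
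\[
\psi_{z_s}(u)=\max\{(u-1)^2+\Gamma Y(s_+),\ (u+1)^2\}-1 .
\]
The minimum is attained at $u^*=\Gamma Y(s_+)/4$. Since $\psi_{z_s}(u)-u^2$ is convex, we have $\psi_{z_s}(u)-Z(z_s)\ge(u-u^*)^2$.

Let $u$ be $\eps$-optimal at $x_s$, with $\eps\le\sigma^2$. By \eqref{eq:gap} and $\gamma/(2\Lambda)=\sigma/\eta$ we get $(u-u^*)^2\le\sigma\eta\le\eta^4$. Proposition~\ref{prop:pred} now yields
\[
\Big|\frac{4u}\eta-\val(s_+)\Big|\le4\eta+\eta^3+\frac1{10}<\frac15 .
\]
Thus $u$ distinguishes $\val(s_+)=1$ from $\val(s_+)\le1/2$, which proves (i).

For (ii) we apply the scalar construction to a PSPACE-complete language, or to an EXPTIME-complete language in $\mathrm{DTIME}(2^{O(n)})$. The system depends only on the length $n$ of the input, and the input itself enters only through $x_s\in\{-1,0,1\}^{d_n}$. Composing the assumed circuits with the computation of $x_s$ and the test $4u/\eta>3/4$ gives circuits of polynomial size for the language.
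\end{proof}

\begin{remark}
Part (ii) allows unlimited offline computation. Unless $\mathrm{PSPACE}\subset\mathrm{P/poly}$, it excludes every representation of an approximately optimal feedback law which has polynomial length and can be evaluated in polynomial time. This covers ReLU networks of polynomial size with rational weights of polynomial length, however they are trained, as well as predictive controllers which solve a linear or convex quadratic program of polynomial length.
\end{remark}

\begin{appendix}

\section{An Interactive Proof for Exponential Time}

We prove the second case of Proposition~\ref{prop:ip}. The result is that of \cite{FL}, and the method is the sum-check protocol of \cite{LFKN}.

Let $L\in\mathrm{DTIME}(2^{O(n)})$. For a suitable $\mu=O(n)$, a deterministic one tape machine decides $L$ within $2^\mu$ steps on a cyclic tape whose cells are indexed by $\{0,1\}^\mu$. We may assume that it halts on cell $0$, scanning a blank, and then repeats its configuration. Let $\F$ be the field with $2^{3\mu}$ elements. It can be constructed by exhaustive search in space $O(\mu)$ and time $2^{O(\mu)}$. We identify the cell contents with elements of $\F$ and interpolate the local transition rule by a polynomial $R$ in three variables, whose degree does not depend on $n$.

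Let $e_t:\F^\mu\to\F$ be the multilinear polynomial whose values on $\{0,1\}^\mu$ are the cell contents at time $t$. Let $\eq(x,x')$ and $\nxt(x,x')$ be the multilinear extensions of the indicator functions of $x'=x$ and of $x'=x+1\bmod2^\mu$. With $\chi_i=x_ix_i'+(1-x_i)(1-x_i')$ we have $\eq=\prod_i\chi_i$ and
\[
\nxt=\prod_ix_i(1-x_i')+\sum_{j=1}^\mu(1-x_j)x_j'\prod_{i<j}x_i(1-x_i')\prod_{i>j}\chi_i ,
\]
so both are easy to evaluate. For every $z\in\F^\mu$,
\begin{equation}\label{eq:sum}
e_{t+1}(z)=\sum_{x,x',x''\in\{0,1\}^\mu}G(x,x',x''),
\end{equation}
where
\[
G(x,x',x'')=\eq(z,x')\nxt(x,x')\nxt(x',x'')\,R\big(e_t(x),e_t(x'),e_t(x'')\big).
\]
Indeed, both sides of \eqref{eq:sum} are multilinear in $z$ and agree on $\{0,1\}^\mu$. The degree of $G$ in each of its $3\mu$ variables is bounded by a constant $D$.

The game machine starts with the claim that $e_{2^\mu}(0)$ is the accepting cell content. It reduces a claim about $e_{t+1}(z)$ to a claim about one value of $e_t$ in $3\mu+1$ rounds. In each round it writes down a univariate polynomial $g$ using its choice states, performs a test, rejects if the test fails, and then draws a uniform element of $\F$ using its random states.

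\begin{enumerate}
\item In round $i\le3\mu$ the degree of $g$ is at most $D$. The correct polynomial is obtained from $G$ by fixing the first $i-1$ variables at the elements drawn so far, leaving the $i$th free and summing the others over $\{0,1\}$. The test is that $g(0)+g(1)$ equals the value currently claimed. The new claim is that $g$ and the correct polynomial agree at the element drawn.
\item After these rounds the claim concerns $G(x,x',x'')$ at one point of $\F^{3\mu}$. Let $\vartheta:\F\to\F^\mu$ be the curve of degree at most two which passes through $x,x',x''$ at three fixed parameters. In the last round the degree of $g$ is at most $2\mu$, and the correct polynomial is $e_t\circ\vartheta$. The test is that the claim about $G$ holds when $e_t(x),e_t(x'),e_t(x'')$ are replaced by the values of $g$ at the three parameters. If $\zeta$ is the element drawn, the new claim is $e_t(\vartheta(\zeta))=g(\zeta)$.
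\end{enumerate}

When $t=0$ is reached, the machine computes $e_0(z)=\sum_{x\in\{0,1\}^\mu}\eq(z,x)e_0(x)$ from the input and accepts exactly if its last claim is true. At any time it stores the input and $O(\mu)$ field elements. Thus $S=O(n^2)$ and $T=2^{O(n)}$.

If the input is in $L$, choosing the correct polynomials leads to acceptance with probability $1$. Otherwise the first claim is false. Whenever the current claim is false and the test is passed, $g$ differs from the correct polynomial, so the new claim is true with probability at most $\max\{D,2\mu\}/|\F|$. Under any choices, the probability of acceptance is therefore at most
\[
2^\mu(3\mu+1)\max\{D,2\mu\}\,2^{-3\mu},
\]
which is at most $1/2$ if $\mu$ is chosen large enough. \qed

\end{appendix}

\end{document}
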